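\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\G}{\mathcal{G}}
\newcommand{\De}{\Delta\epsilon}

\begin{document}

\title{Dark matter effects on the onset, size and stability of quark cores in hybrid stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how a small amount of dark matter (DM) changes the quark core of a hybrid star. DM is a second fluid in hydrostatic equilibrium, the hadron-quark transition follows a Maxwell construction, and the equations of state are left general. In full general relativity we derive an equation for the core radius whose error bound is uniform in the dark equation of state. It shows that the minimum mass of a star with a quark core is that of the DM-free problem with the transition chemical potential $\mu_t$ replaced by $\mu_t/Z$, where $\ln Z$ is the depth of the dark potential well. For heavy particles $Z$ stays above one while the dark mass $M_D$ tends to zero, and we prove that the resulting stars are radially stable. In one published hybrid model, less than $2\times10^{-5}M_\odot$ of 200~GeV fermions lowers the minimum mass from $2.68M_\odot$ to $1.53M_\odot$. The induced core radius is proportional to $M_D$ below the DM-free onset and, for weak transitions, to $M_D^{1/3}$ at the onset. For strong transitions, DM lowers the mass at which the branch ends by at most a constant times $M_D^{2/3}$. We obtain the sharp constant.
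\end{abstract}

\maketitle

\section{Introduction}

Most of the matter in the Universe is known only through its gravity. The particles that form this dark matter (DM) have not been identified, and the candidates cover many orders of magnitude in mass~\cite{bertone}. If they do not annihilate, they can gather inside neutron stars and change their structure.

The same stars may contain deconfined quarks. In the Maxwell construction the quark core meets the hadronic envelope at a sharp interface, where the energy density jumps. The response of a one-fluid star to a small core is a classical problem~\cite{lighthill,seidov,zdunik}. Its best known outcome is the Seidov limit on the jump. A Newtonian version with an inert central core is reviewed in Ref.~\cite{seidov99}.

Lenzi \textit{et al.}~\cite{lenzi} combined the two subjects by adding 200~GeV fermions with a uniform Fermi momentum to a hybrid equation of state (EoS). They found numerically that DM lowers the minimum mass $M_{\min}$ of a hybrid star and enlarges the quark core. The reductions of $M_{\min}$ in their tables reach about $0.4M_\odot$, and require a few tenths of a solar mass of DM.

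A fluid held only by gravity cannot keep a uniform Fermi momentum~\cite{ivanytskyi,hajkarim}, and much of the later work treats DM as a second fluid. The closest study to the present one is that of Biesdorf, Schaffner-Bielich and Tolos~\cite{biesdorf}. They showed that DM can bring quark matter into very light stars while the mass-radius curve hardly moves. Further models are explored in Refs.~\cite{wei,das}, and Ref.~\cite{rather} finds that DM can stabilize transitions beyond the Seidov limit. Gresham and Zurek~\cite{gresham} had observed that a heavy dark core and its host star are almost independent. These results on hybrid stars are numerical and refer to particular EoSs. We know of no formula for the onset mass or the core radius in the presence of DM, nor of a stability proof for these configurations.

Here we supply both, for general hadronic and quark EoSs and small dark mass $M_D$. We show that $M_{\min}$ can drop by a finite amount as $M_D\to0$, and we compute that amount. We also prove a sharp two-thirds power law for strong transitions. The mechanism behind this exponent is the one known as imperfection sensitivity in the buckling of elastic structures~\cite{koiter}.

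Section~\ref{formalism} sets out the formalism, Sec.~\ref{results} contains the results with their proofs, and Sec.~\ref{summary} collects the conclusions.

\section{Formalism}\label{formalism}

We describe first the two fluids and then their equilibrium and radial perturbations. We take $G=c=1$ and measure lengths in a fixed stellar unit, say 10~km.

\subsection{Hadronic and quark matter}

Let $h=\ln(\mu/\mu_s)$, where $\mu$ is the baryon chemical potential and $\mu_s\simeq930$~MeV is its value at zero pressure. Then $dP/dh=\epsilon+P$ and $P(0)=0$. With the transition at $h_t=\ln(\mu_t/\mu_s)$, ordinary matter has
\begin{equation}
\epsilon_B(h)=\begin{cases}\epsilon_H(h), & h<h_t,\\ \epsilon_Q(h), & h>h_t.\end{cases}
\end{equation}
We assume that $\epsilon_H$ is $C^1$ on $[0,h_t]$ with $\epsilon_H(0)=0$, that $\epsilon_Q$ is $C^1$ on $[h_t,\infty)$, and that both have positive derivative for $h>0$. We extend $\epsilon_H$ by zero to $h<0$, and with the same properties to $h>h_t$. We write $\epsilon_t=\epsilon_H(h_t)$, $P_t=P(h_t)$, $\De=\epsilon_Q(h_t)-\epsilon_t>0$, and
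\begin{equation}
a=\frac{2\pi}{3}\,(2\De-\epsilon_t-3P_t). \label{a}
\end{equation}
The Seidov limit is $a=0$. We call the transition weak if $a<0$ and strong if $a>0$.

The reference stars are made of $\epsilon_H$ alone. The one with central value $\bar h$ has profiles $m_0(r)$, $h_0(r)$, mass $M_0(\bar h)$ and radius $R_0(\bar h)$. We fix a compact interval $I\subset(0,\infty)$ of values of $\bar h$ for which $R_0$ is finite. Without DM, quark matter appears at $M_t=M_0(h_t)$.

\subsection{Dark matter}

DM is a cold fluid coupled to ordinary matter through gravity. Its variable $\eta$ is defined from the dark chemical potential in the same way as $h$. In the general statements we assume only that $\epsilon_D(\eta)$ is nondecreasing, that $0\le P_D\le\epsilon_D$, and that the fluid has finite radius $R_D$ and mass $M_D$. It may form a core or a halo.

By \textit{heavy DM} we mean a family
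\begin{equation}
\epsilon_D=\sigma^{-2}\hat\epsilon(\eta),\qquad P_D=\sigma^{-2}\hat P(\eta),
\end{equation}
where the length $\sigma$ is small and $\hat\epsilon$ is a fixed function with the properties of $\epsilon_H$. A free Fermi gas of particle mass $M_\chi$ has this form, with $\sigma=M_{\rm Pl}/M_\chi^2$ in natural units and $e^{\eta}=(1+k_F^2/M_\chi^2)^{1/2}$. For $M_\chi=200$~GeV, $\sigma=6.0$~cm.

An isolated dark star with central value $\eta_c$ has mass $\sigma M_*(\eta_c)$ and radius $\sigma R_*(\eta_c)$. We keep $\eta_c$ in a compact interval $J\subset(0,\infty)$ on which $R_*$ is finite. The redshift factor between the center of this star and infinity is
\begin{equation}
Z=e^{\eta_c}\,(1-2M_*/R_*)^{-1/2}. \label{Z}
\end{equation}
It does not depend on $\sigma$.

\subsection{Hydrostatic equilibrium}

The metric is $-e^{2\Phi}dt^2+e^{2\lambda}dr^2+r^2d\Omega^2$, with $e^{-2\lambda}=1-2m/r$ and $\Phi(\infty)=0$. Writing $m=m_B+m_D$ and $P=P_B+P_D$, the two-fluid Tolman-Oppenheimer-Volkoff (TOV) equations are
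\begin{gather}
m_i'=4\pi r^2\epsilon_i,\qquad h'=\eta'=-\Phi', \nonumber\\
\Phi'=\G(r,m,P)\equiv\frac{m+4\pi r^3P}{r(r-2m)}, \label{tov}
\end{gather}
for $i=B,D$. We continue $h$ and $\eta$ to negative values outside their fluids. The central values are $h_c$ and $\eta_c$. The total mass is $M$, and $R$ is the radius of the ordinary matter.

The total density and pressure obey the one-fluid TOV equation, and the density does not increase outwards. Buchdahl's inequality~\cite{buchdahl,sarbach} therefore gives $2m(r)/r\le8/9$ at every radius. We use this bound on all denominators below.

The \textit{dark potential} is
\begin{equation}
\psi(r)=\int_r^\infty \G_D\,ds,\qquad \G_i=\G(s,m_i,P_i). \label{psi}
\end{equation}
Monotonicity of $\epsilon_D$ gives $4\pi r^3P_D\le4\pi r^3\epsilon_D\le3m_D$, and so
\begin{equation}
0\le\psi(r)\le36M_D/r. \label{psib}
\end{equation}
Outside the dark fluid, $\psi=-\frac12\ln(1-2M_D/r)$.

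\subsection{Radial perturbations}

Let $\xi_i$ be the displacement of fluid $i$. Define $w_i=\epsilon_i+P_i$, $\zeta_i=4\pi r^2w_i\xi_i$, $h_B=h$, $h_D=\eta$, and
\begin{equation}
E=e^{\Phi+\lambda},\qquad W=\frac{\partial\G}{\partial m}=\frac{1+8\pi r^2P}{(r-2m)^2}.
\end{equation}
In equilibrium $E'=4\pi re^{2\lambda}(w_B+w_D)E$. For a mode of frequency $\omega$, the Einstein equations give $\delta m=-\zeta_B-\zeta_D$. The continuity and Euler equations read
\begin{gather}
(E\zeta_i)'=-E\,(4\pi r^2\delta\epsilon_i+4\pi re^{2\lambda}w_i\,\delta m), \label{cont}\\
\omega^2e^{2\lambda-2\Phi}\xi_i=\delta h_i'+W\delta m+4\pi re^{2\lambda}\sum_jw_j\delta h_j . \label{euler}
\end{gather}
If the interface at $r_c$ moves by $\delta r_c$, then $4\pi r^2\delta\epsilon_B$ contains a term $q\,\delta(r-r_c)$ with $q=4\pi r_c^2\De\,\delta r_c$. For rapid conversion the interface stays at $h=h_t$, so $\delta h(r_c)=\Phi'\delta r_c$.

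We multiply Eq.~(\ref{euler}) by $E\zeta_i$, sum over $i$, and integrate by parts using Eq.~(\ref{cont}). The terms in $w_j\delta h_j\delta m$ cancel. The result is $\omega^2\sum_i\int Ee^{2\lambda-2\Phi}\zeta_i\xi_i\,dr=Q$, with
\begin{equation}
Q=\|v_B\|^2+\|v_D\|^2+\kappa q^2-\int_0^\infty EW\delta m^2\,dr. \label{Q}
\end{equation}
Here $\|\cdot\|$ is the norm of $L^2(dr)$. Away from the interface $4\pi r^2\delta\epsilon_i=\gamma_iv_i$, and
\begin{gather}
\gamma_i^2=\frac{4\pi r^2}{E}\frac{d\epsilon_i}{dh_i},\qquad \kappa=\frac{E\Phi'}{4\pi r^2\De}\bigg|_{r_c},\nonumber\\
\delta m=\delta m_B+\delta m_D+q\,\theta(r-r_c),\nonumber\\
\delta m_i(r)=\int_0^r\gamma_iv_i\,ds.
\end{gather}
Both particle numbers are conserved when the right side of Eq.~(\ref{cont}) integrates to zero for each $i$. The sum of these two conditions is $\delta m(\infty)=0$.

We call a star \textit{stable} if $Q>0$ for every nonzero perturbation that conserves both numbers, and \textit{unstable} if $Q<0$ for one of them. This is the usual energy criterion~\cite{chandra,caballero}. For one fluid it underlies the turning-point rule~\cite{hadzic}.

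For slow conversion, $\xi_B$ and the Lagrangian pressure perturbation are continuous at the interface~\cite{haensel}. The boundary term is then $4\pi r_c^2E\De\,\Phi'\xi_B^2=\kappa q^2$. One obtains the same $Q$, restricted to perturbations with $\delta r_c=\xi_B(r_c)$.

\section{Results}\label{results}

We first derive the equation for the core radius and settle stability. We then apply these results to the minimum mass, the size of the core and strong transitions.

\subsection{The equation for the core radius}

The core radius is defined by $h(r_c)=h_t$, with $r_c=0$ if $h_c\le h_t$. Set
\begin{equation}
\ell=\max\{r_c,M_D^{1/3}\},\qquad \bar h=h_c-\psi(0)-2\pi\De\,r_c^2. \label{hbar}
\end{equation}
Fix a number $h_{\max}$. A star is \textit{admissible} if $h_c\le h_{\max}$, $\bar h\in I$ and $\ell\le\ell_0$, where $\ell_0$ is a sufficiently small constant. The depth $\psi(0)$ need not be small.

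The positive constants $c$ and $C$, and those implied by $O(\cdot)$, depend only on $\epsilon_H$, $\epsilon_Q$, $I$ and $h_{\max}$. In statements about heavy DM they may also depend on $\hat\epsilon$ and $J$.

\begin{theorem}\label{t1}
For any dark fluid, an admissible star has
\begin{equation}
M=M_0(\bar h)+O(\ell^3),\qquad R=R_0(\bar h)+O(\ell^3). \label{MR}
\end{equation}
If it has a quark core, then
\begin{equation}
h_t-\bar h=\psi(r_c)+a\,r_c^2+O(\ell^4). \label{master}
\end{equation}
\end{theorem}

\begin{proof}
\textit{Separation of the fluids.} With $A_i=m_i+4\pi r^3P_i$, Eq.~(\ref{tov}) gives the identity
\begin{equation*}
\Phi'-\G_B-\G_D=\frac{2}{r(r-2m)}\left[\frac{m_DA_B}{r-2m_B}+\frac{m_BA_D}{r-2m_D}\right].
\end{equation*}
Since $m_B\le A_B\le Cr^3$ and $A_D\le4M_D$, we have at all radii
\begin{equation}
0\le\Phi'-\G_B-\G_D\le CM_D. \label{split}
\end{equation}

\textit{The region $r\le\ell$.} Here $\G_B=m_B/r^2+4\pi rP_B+O(r^3)$, which is $O(r)$. Integrating Eq.~(\ref{split}) gives
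\begin{equation}
h(r)=\bar h+\psi(r)+O(\ell^2). \label{crude}
\end{equation}
So far only $h_c\le h_{\max}$ and the smallness of $\ell$ have been used.

Let $\beta(r)=M_D/r+\ell^2$. Equations~(\ref{psib}) and (\ref{crude}) give $|h-\bar h|\le C\beta$. For $r<r_c$ they also give $0<h(r)-h(r_c)\le C\beta$. Each phase is Lipschitz in $h$, and therefore
\begin{equation*}
\epsilon_B=\bar\epsilon+\De\,\theta(r_c-r)+O(\beta),\qquad P_B=\bar P+O(\beta),
\end{equation*}
where $\bar\epsilon$ and $\bar P$ are the hadronic values at $\bar h$. With $r_<=\min(r,r_c)$ it follows that
\begin{align}
m_B&=\tfrac{4\pi}{3}(\bar\epsilon r^3+\De\,r_<^3)+O(\ell^3r^2), \label{mB}\\
\Phi'&=\G_D+\tfrac{4\pi}{3}\big[(\bar\epsilon+3\bar P)r+\De\,r_<^3/r^2\big]+O(\ell^3). \label{phip}
\end{align}
We integrate the last equation and use the definition of $\bar h$. For $r_c\le r\le\ell$,
\begin{equation}
h=\bar h+\psi-\frac{2\pi}{3}(\bar\epsilon+3\bar P)r^2+\frac{4\pi\De\,r_c^3}{3r}+O(\ell^4). \label{fine}
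\end{equation}
If there is a core, set $r=r_c$. Then $\bar\epsilon+3\bar P=\epsilon_t+3P_t+O(\beta(r_c))$ and $r_c^2\beta(r_c)\le2\ell^4$. This proves Eq.~(\ref{master}).

\textit{The region $\ell\le r\le R_1$.} Let $R_1=1+\max_IR_0$. The ordinary matter here is hadronic. We compare it with the reference star of central value $\bar h$ through
\begin{equation*}
x=m_B-m_0,\qquad z=h-h_0-\psi-x/r.
\end{equation*}
Near the center, $m_0=\frac{4\pi}{3}\bar\epsilon r^3+O(r^5)$ and $h_0=\bar h-\frac{2\pi}{3}(\bar\epsilon+3\bar P)r^2+O(r^4)$. Equations~(\ref{mB}) and (\ref{fine}) then give $x(\ell)=O(\ell^3)$ and $z(\ell)=O(\ell^4)$. By Eq.~(\ref{psib}),
\begin{equation}
r|h-h_0|\le C(M_D+|x|+|z|), \label{dh}
\end{equation}
and $|x'|\le Cr^2|h-h_0|$.

On the segment joining $(m_B,P_B)$ to the reference values, $m\le Cr^3$ and $P\le C$. Hence $\partial_m\G=r^{-2}+O(1)$ and $\partial_P\G=O(r)$ there, so that
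\begin{equation*}
\G_B+h_0'=x/r^2+O(|x|+r|h-h_0|).
\end{equation*}
By Eq.~(\ref{split}), $z'=-(\G_B+h_0')+x/r^2-x'/r+O(M_D)$. The singular terms $x/r^2$ cancel, and we are left with
\begin{equation*}
|x'|+|z'|\le C(M_D+|x|+|z|).
\end{equation*}
Gronwall's inequality gives $x,z=O(\ell^3)$, and Eq.~(\ref{dh}) gives $h-h_0=O(\ell^3/r)$. Since $h_0'\le-c$ near $R_0$, we obtain $R=R_0+O(\ell^3)<R_1$. Finally, $M=M_0+x(R_1)+M_D$.
\end{proof}

For $M_D=0$, Eq.~(\ref{master}) is the classical small-core relation~\cite{seidov,zdunik}. DM enters only through $\psi$. The next lemma says that, up to small corrections, no distribution has a deeper potential than a point mass.

\begin{lemma}\label{l1}
In an admissible star,
\begin{equation}
\psi(r)\le M_D/r+C(M_D+M_D^2/r^2). \label{point}
\end{equation}
\end{lemma}

\begin{proof}
We have $\G_D\le M_D/s^2+4\pi sP_D+CM_D^2/s^3$. Integration by parts, with $-P_D'=w_D\Phi'\le2\epsilon_D\Phi'$, gives
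\begin{align*}
\int_r^\infty4\pi sP_D\,ds&=\int_r^\infty2\pi(s^2-r^2)w_D\Phi'\,ds\\
&\le M_D\sup_{s\ge r}\Phi'(s).
\end{align*}
The supremum is at most $C(1+M_D/r^2)$ by Eq.~(\ref{tov}).
\end{proof}

\subsection{Heavy dark matter and stability}

We begin with a quantitative form of the decoupling observed in Ref.~\cite{gresham}. Put $X=1+\max_JR_*$.

\begin{lemma}\label{l2}
For heavy DM with $\eta_c\in J$, $h_c\le h_{\max}$ and small $\sigma$, we have $R_D<\sigma X$ and
\begin{equation}
M_D=\sigma M_*+O(\sigma^3),\qquad \psi(0)=\ln Z+O(\sigma^2). \label{heavy}
\end{equation}
\end{lemma}

\begin{proof}
Use $u=r/\sigma\le X$, and denote the profiles of the isolated dark star by an asterisk. In these units the ordinary density and pressure are $O(\sigma^2)$. If $d(u)=\sup_{[0,u]}|\eta-\eta_*|$, then
\begin{align*}
|m/\sigma-m_*|&\le Cu^3(d+\sigma^2),\\
|\sigma^2P-P_*|&\le C(d+\sigma^2).
\end{align*}
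Equation~(\ref{tov}) gives $d(u)\le C\int_0^us\,(d+\sigma^2)\,ds$, so $d=O(\sigma^2)$. As $\eta_*(X)\le-c$, the dark fluid ends before $X$.

The same two bounds hold for $m_D$ and $P_D$. They give the formula for $M_D$. They also show that $\sigma\G_D-d\Phi_*/du$ is $O(\sigma^2)$ for $u\le X$ and $O(\sigma^2/u^2)$ beyond. The integral of $d\Phi_*/du$ over all $u$ is $\ln Z$.
\end{proof}

\begin{theorem}\label{t2}
Suppose that the reference stars with $\bar h\in I$ and the isolated dark stars with $\eta_c\in J$ are stable. Consider an admissible star with heavy DM. If it has no quark core, it is stable. If it has one, let
\begin{equation}
S=M_D/r_c^3-2a. \label{S}
\end{equation}
For rapid conversion the star is stable if $S>Cr_c$ and unstable if $S<-Cr_c$. For slow conversion it is stable in both cases.
\end{theorem}

The condition $S>0$ is Seidov's, with the dark mass per unit core volume added to $\epsilon_t$.

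\begin{proof}
We have $c\le E\le1$ and $W\le C/r^2$. Also $\gamma_B\le Cr$ with support in $r\le R_1$, and $\gamma_D\le Cr/\sigma$ with support in $r\le\sigma X$. The Cauchy-Schwarz inequality gives
\begin{align}
|\delta m_B|&\le C\min(r,1)^{3/2}\|v_B\|,\nonumber\\
|\delta m_D|&\le C\sigma^{1/2}\min(r/\sigma,1)^{3/2}\|v_D\|. \label{cs}
\end{align}

\textit{Diagonal terms.} Let $Q_i[v_i]=\|v_i\|^2-\|T_iv_i\|^2$, where $T_iv_i=(EW)^{1/2}\delta m_i$. We claim that, for some fixed $K$ and small $\ell_0$,
\begin{align}
Q_B[v_B]+K\,\delta m_B(\infty)^2&\ge c\|v_B\|^2,\nonumber\\
Q_D[v_D]+K\sigma^{-1}\delta m_D(\infty)^2&\ge c\|v_D\|^2. \label{coer}
\end{align}
Suppose the first claim fails. Then there are stars with $\ell\to0$, with convergent $\bar h$ and $\eta_c$, and unit vectors $v_n$ such that $Q_B[v_n]+n\langle\gamma_B,v_n\rangle^2\le1/n$.

By the proof of Theorem~\ref{t1}, the kernel $[E(r)W(r)]^{1/2}\gamma_B(s)\theta(r-s)$ of $T_B$ converges almost everywhere to that of a reference star. It is dominated by the square-integrable function $C(s/r)\theta(r-s)\theta(R_1-s)$. Hence $T_B$ converges in Hilbert-Schmidt norm to a compact operator $T$. Likewise $\gamma_B$ converges in $L^2$ to some $\gamma$.

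A weak limit $v$ of the $v_n$ then has $\langle\gamma,v\rangle=0$ and $\|Tv\|\ge1\ge\|v\|$. Its restriction to the reference star is a nonzero perturbation with $\delta m(\infty)=0$ and $Q\le0$. This contradicts the stability of that star.

The second claim follows in the same way from Lemma~\ref{l2}, after the unitary rescaling $r=\sigma u$. Along a subsequence, $E$ tends to a constant multiple of its value in the isolated dark star. The constant cancels in $T_D$ and only rescales $\gamma_D$.

\textit{Constraints.} We combine the conservation of dark particle number with the formula for $E'$. This gives
\begin{multline*}
E\,\delta m_D\big|_{\sigma X}=\int_0^{\sigma X}4\pi re^{2\lambda}E\,\big\{w_B\delta m_D\\
-w_D[\delta m_B+q\,\theta(r-r_c)]\big\}\,dr .
\end{multline*}
Write $\rho=\max(r_c,\sigma)$ and $N^2=\|v_B\|^2+\|v_D\|^2$. The $q$ term is absent unless $r_c<\sigma X$. Using Eq.~(\ref{cs}), and $\delta m(\infty)=0$ for the second line, we obtain
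\begin{align*}
\sigma^{-1}\delta m_D(\infty)^2&\le C(\sigma^2N^2+\sigma q^2/\rho^2),\\
\delta m_B(\infty)^2&\le C(\sigma N^2+q^2).
\end{align*}

\textit{Cross terms.} By Eq.~(\ref{cs}), the three cross terms in the integral in Eq.~(\ref{Q}) are bounded by
\begin{equation*}
C\sigma^{1/2}N^2,\qquad C|q|N,\qquad C\sigma^{1/2}|q|N/\rho .
\end{equation*}
We insert these bounds and Eq.~(\ref{coer}) into Eq.~(\ref{Q}) and apply Young's inequality. For small $\sigma$,
\begin{equation}
Q\ge cN^2+\big[Q_c-C(1+\sigma/\rho^2)\big]q^2, \label{lower}
\end{equation}
where $Q_c=\kappa-\int_{r_c}^\infty EW\,dr$. Without a core $q=0$, and stability follows.

\textit{Rapid conversion.} The negative terms in the bracket of Eq.~(\ref{lower}) add up to at most $C/r_c$. Since $\epsilon_D$ is monotone,
\begin{equation*}
r_c\kappa\ge c\,m_D(r_c)/r_c^3\ge cM_D/\max(r_c,R_D)^3.
\end{equation*}
Thus, for a small constant $c_1$, every star with $r_c^3\le c_1\sigma$ is stable and has $S>0$.

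If instead $r_c^3>c_1\sigma$, then $r_c>R_D$ and $\ell\le Cr_c$. Equation~(\ref{phip}) becomes
\begin{equation*}
\Phi'(r_c)=\frac{M_D}{r_c^2}+\frac{4\pi}{3}(\epsilon_t+3P_t+\De)r_c+O(r_c^3).
\end{equation*}
For $r_c\le r\le R_1$ we have $W=r^{-2}+O(1)$ and $E=E(r_c)+O(r^2)$. Hence $\int_{r_c}^\infty EW\,dr=E(r_c)/r_c+O(1)$, and
\begin{equation}
Q_c=\frac{E(r_c)}{4\pi\De\,r_c}\,[S+O(r_c)]. \label{Qc}
\end{equation}
Here $\sigma/\rho^2\le C$, so Eq.~(\ref{lower}) proves stability for $S>Cr_c$.

For instability take $q=1$ and $v_D=0$. Choose $v_B$ bounded and supported in $R_0/3<r<2R_0/3$, with $\delta m_B(\infty)=-1$. Then $\delta m$ vanishes in the dark core and at infinity, so both particle numbers are conserved. This perturbation has $Q\le Q_c+C$, which is negative if $S<-Cr_c$ with $C$ large enough.

\textit{Slow conversion.} Now $\zeta_B(r_c^-)=q\,w_B(r_c^-)/\De$. Integrating Eq.~(\ref{cont}) over $r<r_c$ gives $|q|\le Cr_c^{3/2}N$. Equation~(\ref{lower}) then yields $Q\ge(c-Cr_c^2)N^2>0$.
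\end{proof}

\subsection{The minimum mass of a hybrid star}

From here on $I$ lies on the stable hadronic branch, where $M_0'>0$, and $J$ lies on the stable dark branch. For heavy DM we take $h_{\max}\ge h_t+\ln Z+1$. As in Ref.~\cite{lenzi}, $M_{\min}$ is the mass of the star in which quark matter first appears, that is, the one with $h_c=h_t$.

\begin{corollary}\label{c1}
For any dark fluid with small $M_D$ and $h_t-\psi(0)\in I$,
\begin{equation}
M_{\min}=M_0\big(h_t-\psi(0)\big)+O(M_D). \label{onset}
\end{equation}
For heavy DM, let $h_1$ range over a compact subinterval of the interior of $I$, lying below $h_t$. For small $\sigma$, the star with $h_c=h_1+\ln Z$ is stable. Its mass and radius are $M_0(h_1)+O(\sigma)$ and $R_0(h_1)+O(\sigma)$. It has a quark core if and only if $h_1>h_t-\ln Z$. In particular, when this threshold lies in the subinterval,
\begin{equation}
M_{\min}=M_0\Big(\ln\frac{\mu_t}{Z\mu_s}\Big)+O(\sigma). \label{onsetZ}
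\end{equation}
\end{corollary}

\begin{proof}
Equation~(\ref{onset}) is Eq.~(\ref{MR}) with $r_c=0$. For heavy DM, $\Phi'\ge\G_D$ and Lemma~\ref{l2} give
\begin{equation*}
h(r)\le h_1+36M_D/r+O(\sigma^2).
\end{equation*}
Hence $r_c=O(\sigma)$ and $\bar h=h_1+O(\sigma^2)$. The star is admissible, and $S\ge c/\sigma^2$ if it has a core. Theorems~\ref{t1} and \ref{t2} apply, and a core is present exactly when $h_c>h_t$.
\end{proof}

The onset is therefore controlled by the depth of the dark potential. A diffuse distribution, with $\psi(0)=O(M_D)$, changes $M_{\min}$ only by $O(M_D)$. A relativistic core changes it by a finite amount however small its mass is.

For a free Fermi gas the stable branch ends at $M_*\simeq0.384$, $M_*/R_*\simeq0.115$ and central $k_F/M_\chi\simeq0.83$~\cite{ov,narain,gresham}. By Eq.~(\ref{Z}), stable cores realize every $Z$ between 1 and about 1.48. If $\mu_t\lesssim1.48\mu_s\simeq1.37$~GeV, a sufficiently relativistic core puts quark matter into every star of the range covered by Corollary~\ref{c1}.

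Table~\ref{tab} applies Eq.~(\ref{onsetZ}) to the models of Ref.~\cite{lenzi}. They share one hadronic EoS, so their DM-free onset masses are values of the single function $M_0$. We choose $Z$ so that $\mu_t/Z$ is a tabulated point, either 1004.75~MeV ($0.64M_\odot$) or 1128.79~MeV ($1.53M_\odot$). No new integration is involved.

\begin{table}
\caption{Minimum mass of a hybrid star, in $M_\odot$, for four vector couplings $G_V$. The first four columns are from Ref.~\cite{lenzi}; ``uniform'' refers to $k_F=0.04$~GeV. The last column is the leading term of Eq.~(\ref{onsetZ}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$G_V$ (fm$^2$) & $\mu_t$ (MeV) & no DM & uniform & $Z$ & dark core\\ \hline
0.32 & 1128.79 & 1.53 & 1.10 & 1.123 & 0.64\\
0.35 & 1184.25 & 1.81 & 1.38 & 1.179 & 0.64\\
0.38 & 1252.91 & 2.07 & 1.64 & 1.247 & 0.64\\
0.50 & 1649.65 & 2.68 & 2.34 & 1.461 & 1.53
\end{tabular}
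\end{ruledtabular}
\end{table}

For $M_\chi=200$~GeV, every core in the table has $M_D<1.6\times10^{-5}M_\odot$. The uniform model has $\epsilon_D\simeq56$~MeV/fm$^3$, which is $0.36M_\odot$ within 12~km. The dark core thus gives a reduction two to three times larger with about $10^4$ times less mass.

The Higgs exchange of Ref.~\cite{lenzi} is left out of our theorems. With the largest couplings quoted there, it would shift the nucleon mass by about 1~MeV at the center of the densest core. This is small next to the gravitational shifts of $\mu$ in the table.

\subsection{The size of the quark core}

For a star of mass $M$, let $\bar\mu$ be the central chemical potential of the reference star with the same mass.

\begin{corollary}\label{c2}
(i) Consider admissible stars with $R_D\le r_c$ and $M\le M_t-\delta$, where $h_t\in I$ and $\delta>0$ is fixed. With $\ell_0$ and the constants depending on $\delta$,
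\begin{equation}
r_c=\frac{2M_D}{1-(\bar\mu/\mu_t)^2}\,[1+O(M_D)]. \label{rc1}
\end{equation}
(ii) For a weak transition and heavy DM, an admissible star of mass $M_t$ has
\begin{equation}
r_c=(M_D/|a|)^{1/3}\,[1+O(M_D^{1/3})]. \label{rc2}
\end{equation}
\end{corollary}

\begin{proof}
In case (i), Theorem~\ref{t1} gives $\psi(r_c)\ge c$. Then $r_c=O(M_D)$ by Eq.~(\ref{psib}), and
\begin{equation*}
-\tfrac12\ln(1-2M_D/r_c)=\ln(\mu_t/\bar\mu)+O(M_D).
\end{equation*}
This is Eq.~(\ref{rc1}).

In case (ii), Eq.~(\ref{MR}) gives $\bar h=h_t+O(\ell^3)$. Since $\psi\ge c$ inside the dark core, there must be a quark core with $r_c>R_D$. Equation~(\ref{master}) becomes $\psi(r_c)=|a|r_c^2+O(\ell^3)$. Together with $M_D/r_c\le\psi(r_c)\le36M_D/r_c$, this makes $r_c^3$ comparable to $M_D$. Then $\psi(r_c)=M_D/r_c+O(\ell^4)$, and Eq.~(\ref{rc2}) follows.
\end{proof}

These formulas give the growth of the core with the dark content, seen numerically in Ref.~\cite{lenzi}, an explicit form in the two-fluid setting. They also show that the induced core is small. For $G_V=0.38$~fm$^2$ and $M_D=1.5\times10^{-5}M_\odot$, they give about 0.4~m at $M=1.81M_\odot$ and 0.26~km at $M_t=2.07M_\odot$.

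\subsection{Strong transitions}

If $a>0$ and there is no DM, the branch ends at $M_t$. With DM the star can carry a small quark core up to a critical mass. Define
\begin{equation}
r_{\rm cr}=\Big(\frac{M_D}{2a}\Big)^{1/3},\qquad b=3ar_{\rm cr}^2=3\Big(\frac{aM_D^2}{4}\Big)^{1/3}.
\end{equation}
The function $M_D/r+ar^2$ has its minimum $b$ at $r_{\rm cr}$.

\begin{theorem}\label{t3}
Let $a>0$, let $h_t$ be interior to $I$, and let $M_D$ be small. For any dark fluid, consider a continuous sequence of admissible stars of dark mass $M_D$, along which $r_c$ passes from below $r_{\rm cr}$ to $\ell_0$. Its largest mass $M_{\rm cr}$ satisfies
\begin{equation}
M_0(h_t-b)-CM_D\le M_{\rm cr}\le M_t+CM_D. \label{bounds}
\end{equation}
If $R_D\le r_{\rm cr}$ along the sequence, then $M_{\rm cr}=M_0(h_t-b)+O(M_D)$. Hence, as $M_D\to0$,
\begin{equation}
M_t-M_{\rm cr}=3M_0'(h_t)\Big(\frac{a}{4}\Big)^{1/3}M_D^{2/3}\,[1+o(1)]. \label{law}
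\end{equation}
\end{theorem}

\begin{proof}
The sequence contains a star with $r_c=r_{\rm cr}$, for which $\ell^3=O(M_D)$. Equations~(\ref{master}) and (\ref{point}) give $h_t-\bar h\le b+O(M_D)$ for this star. Equation~(\ref{MR}) then proves the lower bound.

For the upper bounds, suppose that $\psi(r)+ar^2\ge b_1$ for all $r\ge0$, where $0\le b_1\le b$. Stars with $r_c\le2r_{\rm cr}$ have $\bar h\le h_t-b_1+O(M_D)$. This includes those without a core, for which $\bar h\le h_t-\psi(0)$. Their masses obey
\begin{equation*}
M\le M_0(h_t-b_1)+CM_D .
\end{equation*}
Stars with $r_c>2r_{\rm cr}$ have $ar_c^2\ge b_1+ar_c^2/4$ and $\ell\le Cr_c$. Since $M_0'\ge c$, they obey
\begin{equation*}
M\le M_0(h_t-b_1)-c\,r_c^2+Cr_c^3\le M_0(h_t-b_1)
\end{equation*}
for small $\ell_0$. The choice $b_1=0$ is always allowed, and it completes Eq.~(\ref{bounds}).

If $R_D\le r_{\rm cr}$, monotonicity of $\epsilon_D$ gives $m_D(r)\ge M_D\min(1,r/r_{\rm cr})^3$. Using $\G_D\ge m_D/r^2$, we find $\psi\ge M_D/r$ for $r\ge r_{\rm cr}$ and $\psi\ge a(3r_{\rm cr}^2-r^2)$ for $r\le r_{\rm cr}$. We may therefore take $b_1=b$.
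\end{proof}

The condition $R_D\le r_{\rm cr}$ says that the mean dark density is at least $2\De-\epsilon_t-3P_t$. All such cores give the same leading shift, and by Eq.~(\ref{bounds}) no dark fluid of the same mass gives a larger one.

Heavy DM provides such sequences. Fix $\eta_c$ and raise $h_c$ from $h_t$ to $h_t+\ln Z+1$. The radius $r_c$ starts at zero and varies continuously. It ends above $\ell_0$, because Eq.~(\ref{split}) gives $h(\ell_0)\ge h_c-\psi(0)-C\ell_0^2$. The stars with $r_{\rm cr}/2\le r_c\le\ell_0$ are admissible by Eq.~(\ref{crude}). Their dark mass is constant up to a relative $O(\sigma^2)$, which changes $b$ by less than the error $O(M_D)$.

Along this sequence $S=2a(r_{\rm cr}^3/r_c^3-1)$. By Theorem~\ref{t2}, stability under rapid conversion is lost at $r_c=r_{\rm cr}[1+O(r_{\rm cr})]$, where the mass is $M_{\rm cr}+O(M_D)$.

The model of Ref.~\cite{lenzi} with $G_V=0.2$~fm$^2$ has a strong transition, with $2\De-\epsilon_t-3P_t\simeq82$~MeV/fm$^3$. For $M_D=1.5\times10^{-5}M_\odot$ we get $r_{\rm cr}\simeq0.37$~km and $b\simeq9\times10^{-5}$. The two lowest tabulated onset masses give the rough slope $M_0'\approx8M_\odot$. The critical mass then drops by about $7\times10^{-4}M_\odot$, some fifty times the dark mass.

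\section{Summary and concluding remarks}\label{summary}

We have analyzed hybrid stars with a small dark component in full general relativity, without choosing a hadronic or quark model. The main conclusions are as follows.

\begin{itemize}
\item The radius of a small quark core obeys Eq.~(\ref{master}) for every dark fluid. The mass and radius of the star remain those of a hadronic star up to $O(M_D+r_c^3)$.

\item The minimum mass of a hybrid star is the DM-free one with $\mu_t$ replaced by $\mu_te^{-\psi(0)}$. For heavy DM this is $\mu_t/Z$, and the reduction stays finite as the dark mass fraction tends to zero.

\item These stars are radially stable when the hadronic star and the dark core are separately stable. For rapid conversion, the stability boundary of a small core is $M_D/r_c^3=2a$, up to $O(r_c)$.

\item The induced core radius is given by Eqs.~(\ref{rc1}) and (\ref{rc2}). For strong transitions the critical mass falls by at most the amount in Eq.~(\ref{law}), and dense cores attain this bound.
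\end{itemize}

The results are asymptotic in $M_D$ and $r_c$. We have proved the orders of the errors but have not computed their constants, so the quoted numbers are leading-order values. Stability is proved for heavy DM and for linear radial perturbations. Surface tension, rotation and tidal deformability are not treated. The dark cores must be made of non-annihilating particles, and we have not addressed their formation. Capture from a galactic halo can build a relativistic fermion core only for particle masses of roughly a PeV or more~\cite{gresham}. Equation~(\ref{onsetZ}) covers that case too, since $Z$ depends only on the central value of $k_F/M_\chi$.

\end{document}
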